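\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{On the moments of sums of Ramanujan sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_q(n)$ be the Ramanujan sum. We evaluate
\[
 \sum_{n\le y}\Big(\sum_{q\le x}c_q(n)\Big)^k
\]
asymptotically for every $k\ge2$ in the whole range $y\ge x$, and for every even $k$ in the range $y\ge x^\epsilon$. When $k=2$, we save a power of $x$ uniformly in $y\ge x$. When $k\ge3$, the order of magnitude drops near $y=x^2$, where the odd moments change sign.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the moments
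\begin{equation}\label{1.1}
 C_k(x,y)=\sum_{n\le y}\Big(\sum_{q\le x}c_q(n)\Big)^k,\qquad c_q(n)=\sum_{d\mid(q,n)}d\mu(q/d),
\end{equation}
where $k\ge2$ is a fixed integer. We write
\[
 u=\log(yx^{-2}),\qquad \ell=\log\min(x,y/x).
\]
Chan and Kumchev \cite{CK} showed that $C_2(x,y)=yx^2/(2\zeta(2))+O(x^4+xy\log x)$, and that for $x\le y\le x^2(\log x)^B$,
\begin{equation}\label{1.2}
 C_2(x,y)=\frac{yx^2}{2\zeta(2)}(1+2\kappa(u))+O\big(yx^2(\log x)^{10}(x^{-1/2}+(y/x)^{-1/2})\big),
\end{equation}
where
\[
 \kappa(u)=\frac1{2\pi i}\int_{(0)}\frac{\zeta(1-s)}{\zeta(1+s)}\frac{e^{-us}\,ds}{(1+s)^2(1-s)}.
\]
Formula \eqref{1.2} is asymptotic once $y/x$ grows faster than $(\log x)^{20}$. Robles and Roy \cite{RR} refined it for $y>x^2$, with the same power $yx^{3/2}$ in the remainder. Hong and Zheng \cite{HZ} obtained smaller remainders for a smoothed version of $C_2$ under the Riemann Hypothesis.

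Chan and Kumchev also asked for asymptotic formulas when $k\ge3$. Goel and Murty \cite{GM} proved that $C_k(x,y)=yx^kQ(\log x)+O(yx^{k-c}+x^{2k})$ for some $c>0$ and a polynomial $Q$ of degree $2^k-2k-1$. This answers the question when $y$ is at least about $x^k$. We treat all $k$ and all $y\ge x$, and all our results are unconditional.

Let $M(t)=\sum_{n\le t}\mu(n)$ and $m(t)=M(t)/t$. For $z>0$, define
\begin{equation}\label{1.3}
 F_k(z)=\frac1z\int_0^z\sum_{d_1,\dots,d_k\ge1}\frac{m(d_1/t)\cdots m(d_k/t)}{[d_1,\dots,d_k]}\,dt.
\end{equation}
We begin with the second moment.

\begin{theorem}\label{th1}
For large $x$ and all $y\ge x$,
\[
 C_2(x,y)=yx^2\Big(F_2(y/x)+\frac{\kappa(u)}{\zeta(2)}\Big)+O\big(xy\log x+x^2y^{1/2}(\log y)^{10}\big).
\]
Moreover, $F_2(z)\asymp1$ for $z\ge1$, and $F_2(z)=1/(2\zeta(2))+o(1/z)$ as $z\to\infty$.
\end{theorem}

In particular, the remainder in \eqref{1.2} is $O(x^3+xy(\log x)^{20})$ for all $y\ge x$, which squares the relative error. The term $xy\log x$ cannot be replaced by $o(xy)$, because $C_2(x,y)/y\to\sum_{q\le x}\varphi(q)$ as $y\to\infty$, and this sum jumps by $x-1$ when $x$ is prime.

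For the higher moments, let $\gamma$ be Euler's constant, and set
\[
 a_k=\prod_p\Big(1-\frac1p\Big)^{2^k}\sum_{j\ge0}\frac{(j+1)^k}{p^j},\qquad
 p_k(u)=\int_0^\infty(u+2+2\gamma-r)^ke^{-r}\,dr.
\]
The monic polynomial $p_k$ is positive when $k$ is even. Since $p_k'=kp_{k-1}$, it has exactly one real zero when $k$ is odd.

\begin{theorem}\label{th2}
Let $x$ be large and $y\ge x$, and fix $\epsilon>0$.
\begin{enumerate}[\upshape (i)]
\item If $k\ge4$ and $\ell\ge1$, then
\[
 \frac{C_k(x,y)}{yx^k}=a_k(\log y)^{2^k-3k-1}H_k\Big(\frac u{\log y}\Big)\Big(p_k(u)+O\Big(\frac{(1+|u|)^k}{\ell^{1-\epsilon}}\Big)\Big),
\]
where $H_k$, given by \eqref{4.8} below, is even, continuous and strictly positive on $(-1,1)$.
\item We have
\[
 C_3(x,y)=yx^3\big(\tfrac12a_3\sgn(u)\min(\ell,|u|)+O(1)\big).
\]
Furthermore, there are a constant $c>0$ and a function $\kappa_3(u)=\frac12a_3u+O(1)$ such that, for $|u|\le c\log x$,
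\[
 C_3(x,y)=yx^3\big(\kappa_3(u)+O(e^{-c\sqrt{\log x}})\big).
\]
\item For fixed $k\ge3$ and $\theta>1$, there are a constant $c>0$ and a polynomial $Q_{k,\theta}$ such that
\[
 C_k(x,x^\theta)=x^{k+\theta}\big(Q_{k,\theta}(\log x)+O(e^{-c\sqrt{\log x}})\big).
\]
The degree of $Q_{k,\theta}$ is exactly $2^k-2k-1$ if $\theta\ne2$, and at most $\max(0,2^k-3k-1)$ if $\theta=2$.
\end{enumerate}
\end{theorem}

Thus the transition at $y=x^2$, which affects only the leading constant of $C_2$, changes the order of the higher moments. For even $k\ge4$ and large $\ell$, the proof gives
\[
 C_k(x,y)\asymp yx^k\ell^{2^k-2k-1}\Big(\frac{1+|u|}{\log y}\Big)^k.
\]
For odd $k$, the moment has the sign of $u$ as soon as $\ell$ and $|u|$ are large. When $y\ge x^{k+\epsilon}$, the remainder in \cite{GM} is sharper than ours.

Our last theorem covers bounded $y/x$ and also goes below $y=x$. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.

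\begin{theorem}\label{th3}
Let $x\to\infty$.
\begin{enumerate}[\upshape (i)]
\item If $k\ge2$ and $x\le y\le x^{1+1/(4k)}$, then for some $c=c(k)>0$,
\[
 C_k(x,y)=yx^k\big(F_k(y/x)+O(e^{-c\sqrt{\log x}})\big).
\]
\item If $k$ is even and $\beta>0$ is fixed, then $C_k(x,y)\sim yx^kF_k(y/x)$ uniformly for $x^\beta\le y\le x$. Here $F_k(z)>0$ for all $z>0$, and $F_k(z)=z^{k(1-\Theta)+o(1)}$ as $z\to0$.
\end{enumerate}
\end{theorem}

Hence, for any single $\theta\in(0,1)$, the Riemann Hypothesis is equivalent to $C_2(x,x^\theta)=x^{1+2\theta+o(1)}$. The recent preprint \cite{OA} asserts that $\Theta\le7/8$; we do not use this. We say nothing about $y=x^{o(1)}$, a range that includes $C_k(x,1)=M(x)^k$, or about odd $k$ when $y<x$.

\section{The general moment: An elementary approach}\label{s2}

The letters $c$ and $\epsilon$ denote positive constants that may change from line to line, with $\epsilon$ arbitrarily small. Constants may depend on $k$, $\epsilon$ and any parameter declared fixed. Put $X=\log x$, $Y=\log y$ and $z=y/x$, so that $u=Y-2X$ and $\ell=(Y-|u|)/2$.

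Let $g(v)=m(e^v)$. This function vanishes for $v<0$, satisfies $|g|\le1$, and has variation $O(1)$ on every unit interval. By the prime number theorem,
\begin{equation}\label{2.1}
 g(v)\ll e^{-c\sqrt{|v|}},\qquad \hat g(s):=\int_{\mathbb R}g(v)e^{-sv}\,dv=\frac1{(1+s)\zeta(1+s)}
\end{equation}
for $\re s\ge0$. By \eqref{1.1},
\[
 \Psi_k(x,y):=\frac{C_k(x,y)}{yx^k}=\frac1y\sum_{n\le y}D(n)^k,\qquad D(n)=\sum_{d\mid n}m\Big(\frac xd\Big)=\sum_{d\mid n}m\Big(\frac{dx}n\Big).
\]
The first expression for $D(n)$ gives
\begin{equation}\label{2.2}
 \Psi_k(x,y)=\sum_{d_1,\dots,d_k\le x}\frac{m(x/d_1)\cdots m(x/d_k)}{[d_1,\dots,d_k]}+O(x^k/y).
\end{equation}

We compare the second expression with $\mathbf D=\sum_{d\mid\mathbf n}m(d/\mathbf t)$, where $\mathbf n$ is a Haar random element of $\widehat{\mathbb Z}$ and $\mathbf t$ is independent and uniform on $(0,z)$. Give each integer $n\le y$ mass $1/y$. In both spaces, the multiples of $q$ have measure at most $1/q$. Also, by an Euler product,
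\[
 \sum_{d_1,\dots,d_k\le R}[d_1,\dots,d_k]^{-1}\ll(\log R)^{2^k}\qquad(R\ge2).
\]
Splitting into ranges $R<d\le R^2$, we see that the terms with $d>E\ge2$, in either $D$ or $\mathbf D$, have $L^k$-norm
\begin{equation}\label{2.3}
 \ll\sum_{R=E,E^2,E^4,\dots}(\log R)^{2^k}\sup_{r\ge\log(R/z)}|g(r)|.
\end{equation}
The same holds with $|m|$ in place of $m$. So \eqref{1.3} converges absolutely, $F_k(z)$ is bounded for bounded $z$, and $F_k(z)=\mathbb E\,\mathbf D^k$.

The $k$th moments of the parts with $d\le E$ differ by the sum, over $d_1,\dots,d_k\le E$, of
\begin{equation}\label{2.4}
 \frac1y\sum_{\substack{n\le y\\ q\mid n}}\prod_{j}m(d_jx/n)-\frac1{qy}\int_0^y\prod_jm(d_jx/t)\,dt,\qquad q=[d_1,\dots,d_k].
\end{equation}
The integrand is bounded and has variation $O(Y)$ on $[1,y]$, so \eqref{2.4} is $O(Y/y)$. If $1\le z\le x^{1/(4k)}$, we take $E=x^{1/(2k)}$. Then \eqref{2.3} is $O(e^{-c\sqrt X})$, and the truncated sums have norm $X^{O(1)}$. H\"older's inequality now yields Theorem \ref{th3}(i).

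Together with \eqref{2.2}, this shows that
\begin{equation}\label{2.5}
 \Psi_k(x,y)=\Psi_k(x',y')+O(e^{-c\sqrt\ell})\qquad\big(1\le\ell\le Y/(4k+1)\big),
\end{equation}
where $(x',y')$ is $(x,x^{4k+1})$ if $u>0$ and $(z^{4k},z^{4k+1})$ if $u<0$. The new pair has the same $\ell$ and the same sign of $u$, and $\log y'=(4k+1)\ell$.

Finally, we fix a smoothing. Let $\chi$ be a smooth even probability density supported on $[-1,1]$. For $T\ge1$ and any function $f$, put
\[
 f_T(v)=\int f(v-r/T)\chi(r)\,dr,\qquad W(s)=W_T(s)=\int e^{-sr/T}\chi(r)\,dr.
\]
The transform of $f_T$ is $\hat fW$. In any fixed vertical strip, $W(s)=1+O(|s|/T)$, and $W$ and its derivatives are $\ll_j(1+|s|/T)^{-j}$ for all $j$. We write
\[
 \omega(t)=(1+|t|)^{-1}(1+|t|/T)^{-2}.
\]

\section{The second moment}\label{s3}

In this section, we prove Theorem \ref{th1}. Define $h(v)=\sum_{a\ge1}a^{-1}g(v+\log a)$. For $v\ge0$, \eqref{2.1} gives $h(v)\ll e^{-c\sqrt v}$. For $v\le0$, the relations $M(t)=o(t)$ and $\sum\mu(r)/r=0$ give
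\[
 h(v)=e^{-v}\sum_{r\ge1}\mu(r)\sum_{a\ge re^{-v}}a^{-2}\ll e^v.
\]
Replacing $a^{-1}$ by $a^{-1-\delta}$ and letting $\delta\to0$, with the transforms converging in $L^2$, we find that on $\re s=0$ the transform of $h$ is
\[
 \hat h(s)=\zeta(1-s)\hat g(s).
\]
We use $\hat g$ and $\hat h$ also for the meromorphic continuations.

Since $(d_1,d_2)=\sum_{q\mid(d_1,d_2)}\varphi(q)$, the integrand in \eqref{1.3} for $k=2$ equals $\sum_q\varphi(q)q^{-2}h(\log(q/t))^2$. This is bounded, so $F_2$ is a bounded Lipschitz function of $\log z$. Substituting $t=qe^{-v}$, we obtain
\begin{equation}\label{3.1}
 F_2(z)=\int_{\mathbb R}\frac{h(v)^2}{ze^v}\sum_{q\le ze^v}\frac{\varphi(q)}q\,dv\asymp\int_{-\log z}^\infty h(v)^2\,dv.
\end{equation}
The function $h$ does not vanish almost everywhere on $v\ge0$, because $\hat h$ has poles in $\re s<0$. Hence $F_2(z)\asymp1$ for $z\ge1$.

As $\kappa$ is also bounded and Lipschitz, we may suppose that $x,y\in\mathbb Z+\frac12$. Take $T=y^2$. Inserting $W$ into Perron's formula then leaves the sums over $q\le x$ and $n\le y$ unchanged. Following \cite[\S4]{CK}, we use Ramanujan's formula for $\sum\sigma_a(n)\sigma_b(n)n^{-s}$, where $\sigma_a(n)=\sum_{d\mid n}d^a$. It gives
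\begin{multline*}
 \Psi_2=\frac1{(2\pi i)^3}\iiint\frac{\zeta(1+w)\zeta(1+w+s_1)\zeta(1+w+s_2)\zeta(1+w+s_1+s_2)}{\zeta(2+2w+s_1+s_2)}\\
 \times\frac{y^wW(1+w)}{1+w}\prod_{j=1}^2\hat g(s_j)x^{s_j}W(1+s_j)\,dw\,ds_1\,ds_2,
\end{multline*}
where $\re w=1/Y$ and $\re s_j=j/Y$.

Move the $w$-line to $\re w=-1/2$. There, each of the three reciprocals of $\zeta$ is $O(Y)$, and the product of the four zeta-values is at most the sum of the fourth powers of their moduli. We have $\int\omega\ll Y$ and $\omega*\omega\ll Y\omega$. The fourth moment bound \cite[Ch.~VII]{Ti} gives $\int|\zeta(\sigma+it)|^4\omega(t)\,dt\ll Y^5$ for $1/2\le\sigma\le3/4$. So the new integral is $O(y^{-1/2}Y^{10})$. We have crossed four simple poles, and we treat the first three by means of the expansion
\[
 \zeta(1+s)/\zeta(2+s)=\sum_q\varphi(q)q^{-2-s}\qquad(\re s>0).
\]

The pole $w=0$ contributes
\[
 W(1)x^{-2}\sum_{q\le x}\varphi(q)=\frac1{2\zeta(2)}+O(X/x).
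\]

At $w=-s_1$, we expand and integrate over $s_2$. The result is
\[
 \frac1x\sum_{q\le x}\frac{\varphi(q)}qB\Big(\log\frac qz\Big),\qquad B(v)=\frac1{2\pi i}\int_{(0)}\frac{\hat h(s)}{1-s}W(1-s)W(1+s)e^{sv}\,ds.
\]
Here $B$ is the convolution of $h$, the function $e^v1_{v\le0}$, and a measure of bounded mass. Thus $B$ and its total variation are $O(1)$. Since $\sum_{q\le t}\varphi(q)/q=t/\zeta(2)+O(\log(t+2))$, partial summation shows that this pole contributes
\[
 \frac1{\zeta(2)x}\int_0^xB\Big(\log\frac tz\Big)dt+O(X/x)=\frac{\kappa(u)}{\zeta(2)}+O(X/x).
\]

At $w=-s_2$, the same computation applies once the $s_1$-line has been moved to the right of the $s_2$-line. Crossing $s_1=s_2$ produces the term $-\kappa(u)/\zeta(2)+O(1/T)$. So the total contribution of this pole is $O(X/x)$.

Apart from three factors $W$, the residue at $w=-s_1-s_2$ is
\[
 \frac{\zeta(1-s_1-s_2)\hat h(s_1)\hat h(s_2)}{(1-s_1-s_2)\zeta(2-s_1-s_2)}z^{-s_1-s_2}.
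\]
We move both lines to $s_j=1/2+it_j$ and meet no pole. (A similar shift is made in \cite{HZ}.) By the functional equation, the last expression is then
\[
 \ll\frac{z^{-1}|\zeta(\frac12+it_1)\zeta(\frac12+it_2)|}{(1+|t_1|)(1+|t_2|)(1+|t_1+t_2|)^{1/2}}.
\]
By Cauchy's inequality in the larger variable and the mean square of $\zeta$, the region $\max|t_j|\asymp R$ contributes $O(z^{-1}R^{-1/2+\epsilon})$. We may therefore remove the factors $W$ at a cost $O(T^{-1/4})$. What remains is $\rho(z)/z$, where $\rho(e^v)$ is the Fourier transform of an integrable function. In particular, $\rho$ is continuous and tends to $0$ at infinity.

Altogether,
\[
 \Psi_2(x,y)=\frac1{2\zeta(2)}+\frac{\rho(z)}z+\frac{\kappa(u)}{\zeta(2)}+O(X/x+y^{-1/2}Y^{10}).
\]
Let $x\to\infty$ with $y/x$ tending to a given $z\ge1$. Then $\kappa(u)\to0$, and Theorem \ref{th3}(i) shows that $F_2(z)=1/(2\zeta(2))+\rho(z)/z$. This proves Theorem \ref{th1}.

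We note in passing that $\kappa$ is not always negative, although the computations in \cite{CK} suggested that it is. A contour shift gives $\kappa(u)\ll e^{-u/2}$. Hence $\int_{-\infty}^0\kappa(u)e^{su}\,du$ differs from $\hat h(s)/(1-s^2)$ by a function holomorphic in $\re s<1/2$. It therefore has poles on $\re s=-1/2$ but no real singularity $s>-1$. By Landau's theorem, $\kappa(u)$ changes sign infinitely often as $u\to-\infty$.

\section{The higher moments: An analytic approach}\label{s4}

Let $k\ge3$. Put $\nu=1$ and $U=1$ if $k=3$, and $\nu=2$ and $U=1+|u|$ if $k\ge4$. Set $N=2^k-(\nu+1)k-1\ge1$. For $\xi=(t_0,\dots,t_k)\in\mathbb R^{k+1}$ and $I\subseteq\{1,\dots,k\}$, define
\[
 L_I=t_0+\sum_{j\in I}t_j-\sum_{j\notin I}t_j.
\]
Here and below, $j$ runs over $1,\dots,k$. Our remainders are controlled by the following lemma, whose proof is a power counting argument in the manner of Weinberg \cite{We}.

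\begin{lemma}\label{l1}
Let $0<\delta\le1/2$ and $\langle t\rangle=\min(1,\delta+|t|)$, and put
\[
 \Pi(\xi)=\langle|\xi|\rangle\prod_j\langle t_j\rangle^\nu\prod_I\langle L_I\rangle^{-1}.
\]
The integral of $\Pi$ over any unit cube is $O(\delta^{1-N}(\log1/\delta)^{k+1})$. The same bound holds for the integral of $\prod_j|t_j|^\nu\prod_I|\delta+iL_I|^{-1}$ over $|\xi|\ge1$.
\end{lemma}

\begin{proof}
Given $\xi$, choose a basis $B_1,\dots,B_{k+1}$ from the forms $t_j$ and $L_I$, each $B_i$ being smallest in modulus at $\xi$ among the forms outside the span of its predecessors. There are $O(1)$ possible bases. Let $b_i=\langle B_i(\xi)\rangle$ and $b_{k+2}=1$, so that $\delta\le b_1\le\dots\le b_{k+2}$. Let $V_i$ be the common kernel of $B_1,\dots,B_i$. A form $L$ in our list that vanishes on $V_i$ but not on $V_{i-1}$ has $\langle L(\xi)\rangle\asymp b_i$. Hence
\[
 \Pi(\xi)\asymp b_{k+1}\prod_{i=1}^{k+1}\frac1{b_i}\Big(\frac{b_{i+1}}{b_i}\Big)^{\lambda_i},
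\]
where
\[
 \lambda_i=\#\{I:L_I|_{V_i}=0\}-\nu\#\{j:t_j|_{V_i}=0\}-i.
\]
Clearly $\lambda_{k+1}=N$. We claim that $\lambda_i\le N-1$ for $i\le k$. This gives $\Pi\ll\delta^{1-N}\prod b_i^{-1}$, and the first assertion follows on integrating in the coordinates $B_i$.

Let $d=k+1-i=\dim V_i$. Suppose that exactly $r$ of the forms $t_j$ and $n$ of the forms $L_I$ are non-zero on $V_i$. The claim says that
\begin{equation}\label{4.1}
 n\ge d+\nu r+1.
\end{equation}
The sign vectors of the vanishing $L_I$ lie in an affine space of dimension $k-d$, which contains at most $2^{k-d}$ vertices of the cube. So $n\ge2^k-2^{k-d}$. This implies \eqref{4.1} unless $d=1$ and $r=k\in\{3,4\}$. In these cases we use the theorem of Erd\H os \cite{Er} that a sum $\sum\pm t_j$ of $k$ non-zero reals takes a given value for at most $\binom k{\lfloor k/2\rfloor}$ choices of signs. It gives $n\ge5$ for $k=3$ and $n\ge10$ for $k=4$, as required.

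For the second assertion, rescale the shell $R\le|\xi|\le2R$ and apply the first with $\delta/R$. The shell contributes $\ll R^{-N}(\delta/R)^{1-N}(\log(R/\delta))^{k+1}$, and we sum over $R=1,2,4,\dots$.
\end{proof}

Now assume that $x\le y\le x^{\theta_0}$ with $\theta_0$ fixed, and take $\delta=1/Y$ and $T=Y^{4^k+3}$. With $f(v)=e^{-v}1_{v\ge0}$, we have
\begin{equation}\label{4.2}
 \Psi_k(x,y)=\sum_n\frac{f(Y-\log n)}n\Big(\sum_{d\mid n}g(X-\log d)\Big)^k.
\end{equation}
We first show that replacing $f,g$ by $f_T,g_T$ costs $O(\delta)$. The difference $|g(v)-g_T(v)|$ is at most the variation of $g$ on $[v-1/T,v+1/T]$. The integers $d\ge T$ with $\log d$ in an interval of length $2/T$ satisfy $\sum1/d\ll1/T$. Using \eqref{2.1} for $d<T$, we deduce that
\[
 \sum_dd^{-1}|(g-g_T)(X-\log d)|\ll Y/T.
\]
So the smoothed divisor sum $\widetilde D$ satisfies $\sum_{n\le2y}|D(n)-\widetilde D(n)|\ll yY/T$. Also $|D^k-\widetilde D^k|\ll|D-\widetilde D|^{1/2}\sigma_0^k$ and $\sum_{n\le2y}\sigma_0(n)^{2k}\ll yY^{4^k}$, so Cauchy's inequality bounds the cost by $O(\delta)$. Smoothing $f$ changes the weight of $n\le2y$ by $O(1/(yT))$, except for $O(y/T)$ integers where the change is $O(1/y)$. This is handled in the same way.

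Comparing Euler products, we have
\begin{equation}\label{4.3}
 \sum_n\frac{\sigma_{-s_1}(n)\cdots\sigma_{-s_k}(n)}{n^{1+w}}=A(w,\mathbf s)\prod_I\zeta\Big(1+w+\sum_{j\in I}s_j\Big).
\end{equation}
Here $A$ is a sum of terms $n^{-1-w}\prod d_j^{-s_j}$ over squarefull $n$ and $d_j\mid n$, with coefficients $O(n^\epsilon)$, and $A(0,\mathbf0)=a_k$. We put $s_j=2it_j$ and $w=\delta+iL_\emptyset$. Then \eqref{4.3} becomes
\[
 Z(\xi)=\sum_n\frac1{n^{1+\delta+it_0}}\prod_j\sum_{d\mid n}\Big(\frac n{d^2}\Big)^{it_j}=A\prod_I\zeta(1+\delta+iL_I).
\]
The substitution $d\mapsto n/d$ shows that $Z$ is even in each of $t_1,\dots,t_k$. Moreover,
\begin{equation}\label{4.4}
\begin{aligned}
 Z(\xi)&\ll(\log(2+|\xi|))^{2^k}\prod_I\langle L_I\rangle^{-1},\\
 Z(\xi)&=\big(a_k+O(\langle|\xi|\rangle)\big)\prod_I(\delta+iL_I)^{-1}\qquad(|\xi|\le1).
\end{aligned}
\end{equation}
Fourier inversion in the smoothed form of \eqref{4.2} gives
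\begin{equation}\label{4.5}
 \Psi_k(x,y)=\frac{2^k}{(2\pi)^{k+1}}\int_{\mathbb R^{k+1}}y^{\delta+it_0}K(\xi)Z(\xi)\,d\xi+O(\delta),
\end{equation}
where
\[
 K(\xi)=\frac{W(w)}{1+w}\prod_j\hat g(2it_j)W(2it_j)e^{-iut_j}.
\]
When $k\ge4$, we may replace $K$ in \eqref{4.5} by its average $K^*$ over all sign changes of $t_1,\dots,t_k$. When $k=3$, we put $K^*=K$. We claim that
\begin{equation}\label{4.6}
 K^*(\xi)\ll U^k\sum_I\omega(L_I)\prod_j\langle t_j\rangle^\nu\omega(t_j)\log(2+|t_j|).
\end{equation}
For $k=3$, this follows from $\hat g(0)=0$ and $1/\zeta(1+it)\ll\log(2+|t|)$. For $k\ge4$, let $J=\{j:|t_j|\le1\}$ and write $K=K_J\prod_{j\in J}t_j$, with $K_J$ smooth. Averaging over the signs of these variables replaces $K_J$ by its part that is odd in each of them. That part is $2^{-|J|}$ times the integral of $(\prod_{j\in J}\partial_j)K_J$ over the oriented box $\prod_{j\in J}[-t_j,t_j]$. Each differentiation costs a factor $O(U)$, and \eqref{4.6} follows.

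We now cover $|\xi|>1$ by unit cubes. By \eqref{4.4}, \eqref{4.6} and Lemma \ref{l1}, this region contributes $O(U^kY^{N-1}(\log T)^{O(1)})$ to \eqref{4.5}.

Next let $|\xi|\le1$ and $k\ge4$. Write $\sinc t=t^{-1}\sin t$. We have
\begin{gather*}
 \frac{W(w)}{1+w}=\int f_T(r)e^{-r(\delta+it_0)}\prod_je^{irt_j}\,dr,\\
 \hat g(2it)W(2it)=2it\,e^{-i(2+2\gamma)t}+O(|t|^3).
\end{gather*}
Put $u_r=u+2+2\gamma-r$. Since $\sinc$ is Lipschitz, the even part of $\hat g(2it)W(2it)e^{-i(u-r)t}$ is
\[
 2t\sin(u_rt)+O(|t|^3)=2t^2\big(u_r\sinc(ut)+O(U(1+|r|)^2|t|)\big).
\]
Multiplying over $j$ and integrating over $r$, we obtain
\[
 K^*(\xi)=2^k\Big(p_k(u)\prod_j\sinc(ut_j)+O(U^k\langle|\xi|\rangle)\Big)\prod_jt_j^2.
\]
We insert this and \eqref{4.4} into \eqref{4.5}. The errors in the integrand are $O(U^k\Pi)$. Lemma \ref{l1} bounds their integral and allows us to extend the main term to all $\xi$. After rescaling $\xi$, we arrive at
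\begin{equation}\label{4.7}
 \Psi_k(x,y)=a_kY^NH_k(u/Y)p_k(u)+O(U^kY^{N-1+\epsilon})\qquad(k\ge4),
\end{equation}
where
\begin{equation}\label{4.8}
 H_k(\alpha)=\frac{4^k}{(2\pi)^{k+1}}\int_{\mathbb R^{k+1}}e^{1+it_0}\frac{\prod_jt_j^2\sinc(\alpha t_j)}{\prod_I(1+iL_I)}\,d\xi.
\end{equation}
By the lemma, this integral converges absolutely even without the factors $\sinc$. So $H_k$ is even and continuous.

When $k=3$ and $|\xi|\le1$, we have $K=(1+O(\langle|\xi|\rangle))\prod_j2it_je^{-iut_j}$. The same argument gives
\begin{equation}\label{4.9}
 \Psi_3(x,y)=a_3P+O(Y^\epsilon),\qquad P=\frac{4^3}{(2\pi)^4}\int_{\mathbb R^4}y^{\delta+it_0}\frac{\prod_jit_je^{-iut_j}}{\prod_I(\delta+iL_I)}\,d\xi.
\end{equation}

\section{Estimation of $H_k(\alpha)$}\label{s5}

Let $k\ge4$. To show that $H_k$ is positive, we identify it with the joint density of the one-body marginals of a random vector in $(\mathbb C^2)^{\otimes k}$. Such densities were computed by Christandl, Doran, Kousidis and Walter \cite{CDKW}, and the identification below is a form of their derivative principle.

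For $\psi\in(\mathbb C^2)^{\otimes k}$, let $\mathbf b_j(\psi)\in\mathbb R^3$ have coordinates $\psi^*S\psi$, where $S$ runs over the three Pauli matrices acting on the $j$th factor. Let $\mathfrak m$ be the image of $e^{-|\psi|^2}d\psi$ under the map
\[
 \Gamma(\psi)=(|\psi|^2,\mathbf b_1(\psi),\dots,\mathbf b_k(\psi))\in\mathbb R^{1+3k}.
\]
For $\mathbf t_j\in\mathbb R^3$, the Hermitian form $\sum_j\mathbf t_j\cdot\mathbf b_j(\psi)$ has the $2^k$ eigenvalues $\sum_j\pm|\mathbf t_j|$. So the Fourier transform of $\mathfrak m$ is
\[
 \pi^{2^k}\prod_{\pm}\Big(1+it_0+i\sum_j\pm|\mathbf t_j|\Big)^{-1}.
\]
Polar coordinates and Lemma \ref{l1} show that this is integrable, so $\mathfrak m$ has a continuous density. The mean of $e^{i\mathbf t\cdot\mathbf b}$ over the sphere $|\mathbf t|=t$ is $\sinc(t|\mathbf b|)$. By Fourier inversion, the density at a point $(1,\mathbf b_1,\dots,\mathbf b_k)$ with all $|\mathbf b_j|=\alpha$ is a positive constant times $H_k(\alpha)$. The density is positive at $\Gamma(\psi)$ whenever $\Gamma$ is a submersion at $\psi$. As $\Gamma$ is homogeneous, it suffices to find such a $\psi$ with all $|\mathbf b_j(\psi)|=\alpha|\psi|^2$.

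Index the standard basis by the sets $I\subseteq\{1,\dots,k\}$. For $b\ge1$, take $\psi_\emptyset=-b$, $\psi_I=1$ for the other sets of even size, and $\psi_I=0$ for the sets of odd size. Then
\[
 \mathbf b_j(\psi)=(0,0,b^2-1),\qquad|\psi|^2=b^2-1+2^{k-1},
\]
so every $\alpha\in[0,1)$ occurs. If $\Gamma$ were not a submersion at $\psi$, we would have $(c_0+\sum_jS_j)\psi=0$, where
\[
 S_j=\begin{pmatrix}c_j&\bar\eta_j\\ \eta_j&-c_j\end{pmatrix}
\]
acts on the $j$th factor and the numbers $c_0,c_j\in\mathbb R$ and $\eta_j\in\mathbb C$ are not all zero.

The coordinates with $|I|=0,2$ give $c_i+c_j=0$ for all $1\le i<j\le k$, and then $c_0=c_1=\dots=c_k=0$. The coordinates with $|I|=3$ and $|I|=1$ give
\[
 \sum_{j\in I}\eta_j+\sum_{j\notin I}\bar\eta_j=0\quad(|I|=3),\qquad b\eta_j=\sum_{i\ne j}\bar\eta_i.
\]
Taking real parts, we get $\sum\re\eta_j=0$ and then $(b+1)\re\eta_j=0$. Since $k\ge4$, the first equations force the $\im\eta_j$ to be equal, and the second then give $(b+k-1)\im\eta_j=0$. This contradiction proves that $H_k>0$ on $(-1,1)$.

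We can now prove Theorem \ref{th2}(i). If $Y\le(4k+1)\ell$, then $u/Y$ lies in a compact subset of $(-1,1)$. So $H_k(u/Y)\gg1$, and the result follows from \eqref{4.7}.

For the remaining range, take $y=x^\theta$ with $\theta\ge4k+1$ fixed and let $x\to\infty$. Comparing \eqref{2.2} with \eqref{4.7}, we find that $(\theta-2)^k\theta^NH_k(1-2/\theta)$ is a positive number $h_k$ independent of $\theta$. Since $H_k$ is even, it follows that
\[
 |u|^kY^NH_k(u/Y)=h_k\ell^{N+k}\qquad(Y\ge(4k+1)\ell).
\]
In this range $p_k(u)=u^k(1+O(1/\ell))$. The assertion to be proved thus reads
\[
 \Psi_k(x,y)=a_kh_k\sgn(u)^k\ell^{N+k}\big(1+O(\ell^{-1+\epsilon})\big).
\]
This follows from \eqref{2.5} and the case $Y=(4k+1)\ell$.

\section{The lower order terms and the third moment}\label{s6}

The rest of Theorem \ref{th2} depends on the next lemma.

\begin{lemma}\label{l2}
Fix $k$ and $\theta>1$. There are $\eta>0$ and locally bounded functions $\phi_i$ such that, if $v=Y-\theta X$ satisfies $|v|\le\eta X$, then
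\[
 \Psi_k(x,y)=\sum_{0\le i\le2^k}\phi_i(v)X^i+O(e^{-c\sqrt X}).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be Lebesgue measure on $[0,\infty)$, and write $\sum_nn^{-1}\delta_{\log n}=\lambda+\varrho$, where $\delta_r$ is the point mass at $r$. Let $\lambda_I$ and $\varrho_I$ be the images of $\lambda$ and $\varrho$ under $r\mapsto r(1,\mathbf1_I)\in\mathbb R^{k+1}$. Put $\Phi(\mathbf v)=f(v_0)\prod_jg(v_j)$. By \eqref{4.2} and \eqref{4.3}, $\Psi_k(x,y)$ is the value at $(Y,X,\dots,X)$ of the convolution of $\Phi$, all the measures $\lambda_I+\varrho_I$, and the signed measure $\mathfrak a$ with Laplace transform $A$. Note that $\int e^{c|\mathbf v|}\,d|\mathfrak a|<\infty$. Expanding, we get
\[
 \Psi_k(x,y)=\sum_{\mathcal S}(\lambda_{\mathcal S}*\Phi_{\mathcal S})(Y,X,\dots,X).
\]
Here $\mathcal S$ runs over the families of sets $I$, $\lambda_{\mathcal S}$ is the convolution of the $\lambda_I$ with $I\in\mathcal S$, and $\Phi_{\mathcal S}$ is the convolution of $\Phi$, $\mathfrak a$ and the $\varrho_I$ with $I\notin\mathcal S$. Only the parts of these measures with $0\le v_0\le Y$ matter, so there is no question of convergence.

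We claim that $\Phi_{\mathcal S}(\mathbf v)\ll e^{-c\sqrt{|\mathbf v|}}$. Convolution with $\mathfrak a$ preserves such a bound, so we omit $\mathfrak a$. Cut each copy of $\varrho$ into its restrictions to the intervals $[i,i+1)$, $i\ge0$. The $i$th piece has total variation $O(1)$ and gives mass $O(e^{-i})$ to every interval. Among the resulting terms, $O((i+1)^{2^k})$ have largest index $i$. In each of them, integrate first against a piece of index $i$. As $\Phi$ is bounded and has variation $O(1)$ on every segment of bounded length, the term is $O(e^{-i})$. If $i\le c|\mathbf v|$ with $c$ small, it is also $O(e^{-c\sqrt{|\mathbf v|}})$, by \eqref{2.1}. Summing over $i$ proves the claim.

The measure $\lambda_{\mathcal S}$ is a multivariate truncated power \cite{DP}. That is, it lives on the span of its directions, and its density there is a finite sum of terms $Q1_{\mathcal C}$, with $Q$ a polynomial of degree at most $2^k$ and $\mathcal C$ a closed polyhedral cone. Let $\mathbf p=(\theta,1,\dots,1)$, and suppose that $|\mathbf r|\le2\eta X$ with $\eta$ small. If $\mathbf p\notin\mathcal C$, then $X\mathbf p+\mathbf r\notin\mathcal C$. If $\mathbf p\in\mathcal C$, then $X\mathbf p+\mathbf r\in\mathcal C$ exactly when $\mathbf r$ lies in the cone $\mathcal C'$ defined by those constraints of $\mathcal C$ that hold with equality at $\mathbf p$. By the claim, the points $|\mathbf r|>2\eta X$ may be removed or restored at a cost $O(e^{-c\sqrt X})$. Up to such an error, the term $Q1_{\mathcal C}$ thus contributes either $0$ or
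\[
 \int_{\mathcal C'}Q(X\mathbf p+\mathbf r)\,\Phi_{\mathcal S}\big((v,0,\dots,0)-\mathbf r\big)\,d\mathbf r.
\]
This is a polynomial in $X$ whose coefficients are locally bounded functions of $v$.
\end{proof}

Next we evaluate the integral $P$ in \eqref{4.9}. Write $w=\delta+it_0$ and $s_j=it_j$. Let $Q_\pm$ be the product of the four factors $w+e_1s_1+e_2s_2+e_3s_3$ with $e_j\in\{1,-1\}$ and $e_1e_2e_3=\pm1$. Then $Q_+-Q_-=16ws_1s_2s_3$, so
\[
 \frac{s_1s_2s_3}{Q_+Q_-}=\frac1{16w}\Big(\frac1{Q_-}-\frac1{Q_+}\Big).
\]
The four vectors $(1,e_1,e_2,e_3)$ belonging to $Q_\pm$ have determinant of modulus $16$. If $\mathcal C_\pm$ is the cone they span, then $1/Q_\pm$ is the Laplace transform of $\frac1{16}1_{\mathcal C_\pm}$. Hence
\[
 P=\frac14\int_0^Y(1_{\mathcal C_-}-1_{\mathcal C_+})(r,-u,-u,-u)\,dr.
\]
For $u\ge0$, the point lies in $\mathcal C_-$ when $r\ge u$ and in $\mathcal C_+$ when $r\ge3u$. Changing the sign of $u$ exchanges the two cones. Therefore
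\[
 P=\tfrac12\sgn(u)\min(\ell,|u|).
\]

Let $\mathcal E=\Psi_3-a_3P$. Since $P$ is a homogeneous piecewise linear function of $(X,Y)$, the function $\mathcal E$ also has an expansion as in Lemma \ref{l2} near each ray $Y=\theta X$; we take $\eta<\theta-1$. Fix $v$ and let $X\to\infty$. By \eqref{4.9}, the coefficients of the positive powers of $X$ vanish. Thus
\begin{equation}\label{6.1}
 \mathcal E=\phi^{(\theta)}(v)+O(e^{-c\sqrt X})\qquad(|v|\le\eta X),
\end{equation}
with $\phi^{(\theta)}$ locally bounded. In particular, $\mathcal E$ is bounded along every ray. Taking $X=|v|/\eta$ in \eqref{6.1} places us on one of the two rays $Y=(\theta\pm\eta)X$, so $\phi^{(\theta)}$ is bounded. Hence $\mathcal E$ is bounded in a sector about each ray, and by compactness in the whole range $Y\le13\ell$.

By \eqref{2.5}, and by Theorem \ref{th3}(i) when $\ell<1$, it follows that $\mathcal E=O(1)$ for all $y\ge x$. The case $\theta=2$ of \eqref{6.1} gives the second half of Theorem \ref{th2}(ii), with $\kappa_3(u)=\frac12a_3u+\phi^{(2)}(u)$. Part (iii) is the case $v=0$ of Lemma \ref{l2}, the degrees being read off from parts (i) and (ii).

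\section{The even moments: The case $y\le x$}\label{s7}

It remains to prove Theorem \ref{th3}(ii). Put $\vartheta=1-\Theta\in[0,1/2]$. Littlewood's argument \cite[\S\S14.2, 14.25]{Ti}, with $\Theta$ in place of $1/2$, gives
\begin{equation}\label{7.1}
 \hat g(s)\ll(1+|s|)^{-1+\epsilon}\quad(\re s\ge\epsilon-\vartheta),\qquad g(v)\ll e^{(\epsilon-\vartheta)v}.
\end{equation}
We measure all errors against $\mathcal N(v)=(\int_v^\infty h^2)^{1/2}$.

\begin{lemma}\label{l3}
For $v\ge0$ and $\Delta\ge1$,
\[
 \mathcal N(v)\gg e^{-(\vartheta+\epsilon)v},\qquad g(v+\Delta)\ll\mathcal N(v)e^{-\Delta^{1/4}}+e^{-\Delta/20}.
\]
\end{lemma}

\begin{proof}
For the first bound we isolate a single zero, as in the work of Pintz \cite{Pi}. Let $\zeta(1+s_0)=0$ with $\re s_0>-\vartheta-\epsilon$, and let $b(r)$ have transform
\[
 \hat b(s)=\frac{(1+s)\zeta(1+s)e^{s^2}}{(s-s_0)\zeta(1-s)}
\]
on $\re s=0$. This function is holomorphic for $\re s\le0$ and decays rapidly on vertical lines. So $b\in L^2$, and $b(r)\ll_Ae^{-Ar}$ for $r\ge0$ and all $A$. For $r\ge0$,
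\[
 (h*b)(r)=\frac1{2\pi i}\int_{(0)}\frac{e^{s^2+sr}}{s-s_0}\,ds=e^{s_0^2+s_0r}+O(e^{-r}).
\]
On the other hand, splitting $h$ at $v$ gives $(h*b)((1+\epsilon)v)\ll\mathcal N(v)+e^{-v}$. This proves the first bound for large $v$, and hence for all $v\ge0$ by monotonicity.

For the second bound we may assume that $\Delta$ is large. Put $T=e^{\Delta/20}$ and
\[
 G(s)=\sum_{r\le T}\frac{\mu(r)}r\Big(r^{-s}-\frac1{1+s}\Big),\qquad R(s)=1-\zeta(1+s)G(s).
\]
As $G(0)=0$, both functions are holomorphic for $\re s>-1$. Perron's formula and the Vinogradov--Korobov zero-free region \cite[\S6.19]{Ti} give
\[
 \sum_{r\le T}\frac{\mu(r)}{r^{1+s}}=\frac1{\zeta(1+s)}+O(e^{-\Delta^{3/10}})\qquad(|\re s|\le1/\Delta,\ |\im s|\le T^2).
\]
Hence $R(it)\ll e^{-2\Delta^{1/4}}$ for $|t|\le T^2$; in the disc $|s|\le1/\Delta$ we use the maximum principle.

For $1\le|t|\le T^2$, we have $\zeta(1+it)=\sum_{n\le T^2}n^{-1-it}+O(1/|t|)$ by \cite[Theorem 4.11]{Ti}. So $R(it)=\sum_{T<n\le T^3}\alpha_nn^{-1-it}+O(\Delta/|t|)$ with $|\alpha_n|\le\sigma_0(n)$. By the mean value theorem \cite{MV}, the integral of the squared modulus of this polynomial over any interval of length $T$ is $\ll\sum(T+n)|\alpha_n|^2n^{-2}\ll\Delta^4$. Combining the two estimates for $R$ with the decay of $W$, we obtain
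\begin{equation}\label{7.2}
 \Big(\int_{\mathbb R}\Big|\frac{R(it)^2W(it)}{\zeta(1-it)}\Big|^2dt\Big)^{1/2}\ll e^{-\Delta^{1/4}}.
\end{equation}

Since $|M(t)-M(t')|\le|t-t'|+1$, we have
\[
 g(v+\Delta)=\frac1{2\pi i}\int_{(0)}\hat g(s)W(s)e^{s(v+\Delta)}\,ds+O(1/T).
\]
Let $h_+$ and $h_-$ be the restrictions of $h$ to $(v,\infty)$ and $(-\infty,v]$. Then
\[
 \hat g=\frac{\hat h_+R^2}{\zeta(1-s)}+\frac{\hat h_-R^2}{\zeta(1-s)}+\frac{G(1+R)}{1+s}.
\]
By \eqref{7.2}, Cauchy's inequality and Plancherel's theorem, the first term contributes $O(\mathcal N(v)e^{-\Delta^{1/4}})$. For the other two we move to $\re s=-1/2$, where $\hat h_-\ll e^{v/2}$ and $G,R\ll(T|s|)^{1/2}$. They contribute $O(T^3e^{-\Delta/2})$, which is $O(1/T)$.
\end{proof}

Let $k$ be even. By H\"older's inequality and \eqref{3.1},
\[
 F_k(z)^{1/k}\ge F_2(z)^{1/2}\gg\mathcal N(-\log z)>0.
\]
For $z\le1$, Lemma \ref{l3} therefore gives $F_k(z)\gg z^{k(\vartheta+\epsilon)}$. The bound $F_k(z)\ll z^{k(\vartheta-\epsilon)}$ follows from \eqref{2.3} with $E=2$, by \eqref{7.1} if $\vartheta>0$ and by \eqref{2.1} if $\vartheta=0$.

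Now suppose that $x^\beta\le y\le x$. Put $v=-\log z$, $\mathcal N=\mathcal N(v)\gg z^\vartheta x^{-\epsilon}$ and $E=y^{1/(4k^2)}$. For $\Delta\ge\log E$ and any fixed $A$, we have $g(v+\Delta)\ll\mathcal N\Delta^{-A}$. This follows from \eqref{7.1} if $\vartheta>0$ and from Lemma \ref{l3} if $\vartheta=0$. So \eqref{2.3} is $o(\mathcal N)$. By Minkowski's inequality, it suffices to show that the truncated $k$th moments differ by $o(\mathcal N^k)$. This will follow if, for $d_1,\dots,d_k\le E$, the quantity \eqref{2.4} is
\begin{equation}\label{7.3}
 \ll z^{k\vartheta}x^\epsilon y^{-1/(2k)}.
\end{equation}
When $z\ge y^{-1/k}$, the earlier bound $O(Y/y)$ is enough. So let $z<y^{-1/k}$, and put $T=y^{1/2}$ and $T_1=x^2$.

For $r\ge v$, each of $g(r)$, $g_T(r)$ and $T^{-1}g_T'(r)$ is $O(z^\vartheta x^\epsilon)$. With $g_T$ in place of $g$, the quantity \eqref{2.4} is therefore $O(z^{k\vartheta}x^\epsilon T/y)$. It remains to estimate $g-g_T$ in mean square.

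For $r\ge v$, we have $g(r)-g_{T_1}(r)\ll T_1^{-1}+e^{-r}\ll z$, and $z\le z^\vartheta y^{-1/(2k)}$. Also
\[
 g_{T_1}(r)-g_T(r)=\frac1{2\pi i}\int_{(\epsilon-\vartheta)}\hat g(s)\big(W_{T_1}(s)-W_T(s)\big)e^{sr}\,ds.
\]
Let $r_n\in[v,2X]$ be points at mutual distances $\gg1/y$. The dual of the mean value theorem \cite{MV} states that
\[
 \sum_n\Big|\int_{-V}^Va(t)e^{itr_n}\,dt\Big|^2\ll(y+V)\int_{-V}^V|a(t)|^2\,dt.
\]
By \eqref{7.1}, the range $1+|\im s|\asymp V$ thus contributes
\[
 \ll z^\vartheta x^\epsilon V^\epsilon(1+y/V)^{1/2}\min(V/T,1,T_1/V)
\]
to the $\ell^2$-norm of $(g_{T_1}-g_T)(r_n)$. Summing over dyadic $V$, we obtain $O(z^\vartheta x^\epsilon(y/T)^{1/2})$. For any set of $O(y)$ such points, it follows that
\[
 \Big(\frac1y\sum_n|(g-g_T)(r_n)|^2\Big)^{1/2}\ll z^\vartheta x^\epsilon y^{-1/(2k)}.
\]
We apply this to $r_n=\log(d_jx/(n+\tau))$, where $0\le\tau<1$ and $1\le n\le y-\tau$. The choice $\tau=0$ handles the sum in \eqref{2.4}, and integration over $\tau$ handles the integral over $t\ge1$. The range $t<1$ contributes $O(z^{k\vartheta}x^\epsilon/y)$. Replacing the $k$ factors $g$ by $g_T$ one at a time, we obtain \eqref{7.3}. This completes the proof of Theorem \ref{th3}.

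\end{document}
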